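\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\sys}{\mathrm{sys}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}

\title{A note on covers with large systoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short deterministic proof of Cai's theorem that every large genus $g$ carries a closed hyperbolic surface of systole at least $\log g-12\log\log g$. The proof yields $\log g-6\log\log g-O(1)$, and the surfaces can be taken to cover any prescribed surface of genus two. It uses only ping-pong in a free group and a switching argument for permutations.
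\end{abstract}

\maketitle

\section{Introduction}

Let $\M_g$ be the moduli space of closed orientable hyperbolic surfaces of genus $g$. For $S\in\M_g$, the systole $\sys(S)$ is the least length of a closed geodesic on $S$. Comparing areas gives $\sys(S)\leq 2\log g+O(1)$. Along a sequence of genera, the arithmetic surfaces of Brooks \cite{Br88} and Buser--Sarnak \cite{BS94} reach $\frac43\log g-O(1)$.

Less is known if one asks for a surface in every genus. Katz--Sabourau \cite{KS25} obtained $(\frac{19}{120}-o(1))\log g$, and Liu--Petri \cite{LP23} obtained $(\frac29-o(1))\log g$. Cai \cite{Cai26} then proved the lower bound $\log g-12\log\log g$. His proof glues pairs of pants at random, and relies on an estimate of Kahn--Markovi\'c \cite{KM12}, a negative dependence theorem for random matchings, and the lopsided Lov\'asz Local Lemma.

We reprove his theorem without these tools, and with a smaller error term.

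\begin{theorem}\label{main}
There is a constant $C$ such that, for all large $g$, some $S_g\in\M_g$ has
$$\sys(S_g)\geq \log g-6\log\log g-C.$$
Consequently $\sys(S_g)\geq\log g-12\log\log g$ for all large $g$, and
$$\liminf_{g\to\infty}\frac{\max\{\sys(S):S\in\M_g\}}{\log g}\geq 1.$$
\end{theorem}

All of our surfaces cover a single one, which may be chosen freely.

\begin{theorem}\label{covers}
Let $X\in\M_2$. There is a constant $C_X$ such that, for all large $n$, the surface $X$ has a connected cover of degree $n$ with systole greater than $\log n-6\log\log n-C_X$.
\end{theorem}

This also answers a question raised by Dozier \cite[Remark 3.3]{Do26}, namely whether one hyperbolic surface can have covers of logarithmic systole in all large genera.

\subsection{Graph-theoretic motivation}
Erd\H os--Sachs \cite{ES63} constructed $k$-regular graphs on $n$ vertices with girth $(1-o(1))\log_{k-1}n$. A basic move in arguments of this type is to take two edges that are far apart and exchange their endpoints. Petri--Walker \cite{PW} carried the Erd\H os--Sachs method over to surfaces, and reached the constant $1$ along a sequence of genera.

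For surfaces, large girth is not the right condition. We need a graph, labelled by the generators of a free group, in which a \emph{prescribed} list of words never closes up. The words in our list have length up to a constant times $(\log n)^2$, far more than any possible girth. It turns out that switching still works, because its cost depends mainly on the number of words and only polynomially on their length.

\subsection{Proof strategy}
A connected cover of $X$ of degree $n$ corresponds to a transitive action of $\pi_1(X)$ on $n$ points. Its systole exceeds $R$ if no nontrivial element of translation length at most $R$ has a fixed point. Up to conjugacy there are $O(e^R)$ such elements.

We map $\pi_1(X)$ onto a free group so that these elements become nontrivial words of length $O(R^2)$ (Section \ref{sec:words}). Switching gives a transitive action of the free group in which none of these words has a fixed point, as soon as $n$ exceeds a constant times $R^6e^R$ (Section \ref{sec:switch}). Pulling this action back finishes the proof (Section \ref{sec:proof}).

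The plan of coding short geodesics by words of polylogarithmic length, then fixing an $n$-cycle and choosing a second permutation so that no word closes up, comes from \cite{Cai26}. The map to the free group is the classical one of Baumslag \cite{Ba62}; see also \cite[Section 2]{BGSS06}. Louder--Magee \cite{LM22} proved polynomial length bounds for such maps, for all limit groups, and used them to pull back permutation representations of free groups. Proposition \ref{fold} is an explicit special case of their bound, and we prove it directly. What this note adds is Proposition \ref{switch} and its combination with these ideas. No result from the papers above is used in the proofs.

\subsection{Declaration on the use of AI}
The argument and the text of this note were produced by Claude (Anthropic).

\section{Permutations and the switching argument}\label{sec:switch}

Let $F$ be the free group on $a,b$. We identify its elements with reduced words, and write $|w|$ for the length of $w$. Actions on finite sets are right actions, so words are read from left to right.

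\begin{proposition}\label{switch}
Let $W\subset F\setminus\{1\}$ be a set of words of length at most $\ell$. For every integer $n>3\ell^3|W|$, there is a transitive action of $F$ on $n$ points in which no element of $W$ has a fixed point.
\end{proposition}

\begin{proof}
We may assume $W\neq\varnothing$. Let $V$ be the set of nonempty subwords (strings of consecutive letters) of the words in $W$. Then $W\subset V$ and $|V|\leq\ell^2|W|$.

Each permutation $\sigma$ of $\Z/n\Z$ defines a transitive action by $p\cdot a=p+1$ and $p\cdot b=\sigma(p)$. Call a pair $(p,w)\in\Z/n\Z\times V$ \emph{bad} for $\sigma$ if $p\cdot w=p$, and let $N_j(\sigma)$ be the number of bad pairs with $|w|=j$. Fix $\sigma$ for which
$$(N_1(\sigma),\dots,N_\ell(\sigma))$$
is lexicographically least. From now on the dot refers to this $\sigma$. We show that it has no bad pair.

Suppose it has one, and choose a bad pair $(p_0,w_0)$ with $s=|w_0|$ as small as possible. Since $n>\ell$, the word $w_0$ is not a power of $a$. So the path that reads $w_0$ from $p_0$ crosses some $b$-edge $x\to x\cdot b$, in one direction or the other. Choose a point $y\neq x$ such that
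\begin{equation}\label{far}
x\cdot v\neq y\quad\text{and}\quad y\cdot v\neq x\qquad\text{for every cyclic shift $v$ of a word in $V$,}
\end{equation}
the trivial shift included. This is possible because at most $1+2\ell|V|<n$ points are excluded.

Let $\tau$ be the transposition of $x$ and $y$, and put $\sigma'=\sigma\circ\tau$. Reading a word for $\sigma'$ is the same as reading it for $\sigma$ while applying $\tau$ just before each letter $b$ and just after each letter $b^{-1}$. Say that a \emph{jump} occurs when such an application of $\tau$ moves the current point. A reduced word does not contain $b^{-1}b$, so at least one letter is read between any two jumps.

\smallskip
\noindent\emph{Claim. If $(p,w)$ is bad for $\sigma'$ and $|w|\leq s$, then no jump occurs when $w$ is read from $p$.}
\smallskip

Suppose there is exactly one jump, and split $w=w_1w_2$ at that moment. The jump goes from $p\cdot w_1$ to $p\cdot w_2^{-1}$, so these two points are $x$ and $y$ in some order. The cyclic shift $w_2w_1$ sends the second to the first, contrary to \eqref{far}.

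Suppose there are at least two jumps, and let $v\in V$ be the subword read between two consecutive ones. Under $\sigma$ it sends a point of $\{x,y\}$ into $\{x,y\}$, so by \eqref{far} it fixes that point. Minimality of $s$ forces $v=w$. The two jumps then occur at the two ends of $w$, which means that $v=bub^{-1}$ with $u\in V$. But $u$ is conjugate to $v$, so it also has a fixed point under $\sigma$, and $|u|<s$. This contradiction proves the claim.

\smallskip
By the claim, every pair with $|w|\leq s$ that is bad for $\sigma'$ is also bad for $\sigma$. The pair $(p_0,w_0)$ is not bad for $\sigma'$: its old path crosses the edge $x\to x\cdot b$, so reading it for $\sigma'$ produces a jump. Hence $N_j(\sigma')=0$ for $j<s$ and $N_s(\sigma')<N_s(\sigma)$, contradicting the choice of $\sigma$.
\end{proof}

\section{Short geodesics and free words}\label{sec:words}

\subsection{Folding the surface group}
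Write the fundamental group of a closed orientable surface of genus two as
$$\Gamma=\langle a,b,c,d\mid [a,b]=[c,d]\rangle,$$
and measure word length in $\Gamma$ with these generators. Let $z=[a,b]=aba^{-1}b^{-1}\in F$. We start with a ping-pong lemma.

\begin{lemma}\label{pingpong}
Let $m\geq1$ be an integer, and let $P\subset F$ be the set of words that begin with $z^{3m}$ or with $z^{-3m}$.
\begin{enumerate}
\item If $p\in P$, $u\notin\langle z\rangle$ and $|u|\leq m$, then $up\notin P$.
\item If $q\notin P$, then $z^{\pm6m}q$ begins with $z^{\pm3m}$, with the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $p=z^{\epsilon m}z^{\epsilon}p'$ without cancellation, where $\epsilon=\pm1$. At most $m$ letters of $p$ cancel against $u$. So the reduced form of $up$ is $tz^\epsilon p'$, where $t$ is the reduced form of $uz^{\epsilon m}$ and $|t|\leq5m$.

If $up\in P$, then $tz^\epsilon$ is an initial segment of $z^{3m}$ or $z^{-3m}$, because $5m+4\leq12m$. The eight cyclic shifts of $z=aba^{-1}b^{-1}$ and $z^{-1}=bab^{-1}a^{-1}$ are distinct, so $z^\epsilon$ can occur in these powers only after a multiple of four letters. Thus $t$ is a power of $z$, and so is $u$, a contradiction.

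(2) Since $q$ does not begin with $z^{\mp3m}$, fewer than half of the letters of $z^{\pm6m}$ cancel.
\end{proof}

\begin{proposition}\label{fold}
For every integer $m\geq1$ there is a surjective homomorphism $\phi:\Gamma\to F$ such that every $\gamma\neq1$ of word length at most $m$ satisfies
$$\phi(\gamma)\neq1\quad\text{and}\quad|\phi(\gamma)|\leq49m^2.$$
\end{proposition}

\begin{proof}
Put $k=6m$ and define
$$\phi(a)=a,\qquad\phi(b)=b,\qquad\phi(c)=z^kaz^{-k},\qquad\phi(d)=z^kbz^{-k}.$$
Both sides of the relation are sent to $z$, so $\phi$ is a surjective homomorphism. The image of each generator has length at most $8k+1\leq49m$, which gives the length bound.

Any word in $a,b,c,d$ splits into maximal \emph{blocks}, alternately of the form $u(a,b)$ and $u(c,d)$. Among the words of length at most $m$ that represent a conjugate of $\gamma$, take one with the fewest blocks. If it is a single block $u(a,b)$ or $u(c,d)$, then $u\neq1$ in $F$, and $\phi(\gamma)$ is conjugate to $u$.

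Otherwise the number of blocks is even, since a cyclic shift would merge a first and a last block of the same type. After a cyclic shift, the word is
$$u_1(c,d)\,u_2(a,b)\cdots u_{2r-1}(c,d)\,u_{2r}(a,b).$$
No $u_i$ lies in $\langle z\rangle$. Indeed, for such a block $u_i(a,b)=u_i(c,d)$ in $\Gamma$, and changing its alphabet would reduce the number of blocks without changing the length. Now $\phi(\gamma)$ is conjugate to
$$h=z^ku_1z^{-k}u_2\cdots z^ku_{2r-1}z^{-k}u_{2r}.$$
Multiply $z^{-3m}\in P$ on the left by these factors one at a time, starting with $u_{2r}$. By Lemma \ref{pingpong}, each $u_i$ takes us out of $P$ and each $z^{\pm k}$ brings us back. The last factor is $z^k$, so $hz^{-3m}$ begins with $z^{3m}$. Hence $h\neq1$.
\end{proof}

\subsection{Counting short geodesics}
Fix $X=\Gamma\backslash\H^2\in\M_2$. The next lemma is standard.

\begin{lemma}\label{count}
There is a constant $A\geq1$, depending only on the action of $\Gamma$ on $\H^2$, such that for every $R\geq1$ there is a set $B_R\subset\Gamma\setminus\{1\}$ with the following properties.
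\begin{enumerate}
\item Every nontrivial element of translation length at most $R$ is conjugate to an element of $B_R$.
\item $|B_R|\leq Ae^R$.
\item Every element of $B_R$ has word length at most $AR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $o\in\H^2$ and let $D$ be the diameter of $X$, so that every point of $\H^2$ is within $D$ of the orbit $\Gamma o$. Set
$$B_R=\{\gamma\neq1:\dist(o,\gamma o)\leq R+2D\}.$$

(1) After conjugation, the axis of the element passes within $D$ of $o$.

(2) Let $\rho=\sys(X)/2$. The open discs of radius $\rho$ about the points $\gamma o$, $\gamma\in B_R$, are disjoint. They lie in a disc of radius $R+2D+\rho$, whose area is at most $\pi e^{R+2D+\rho}$.

(3) Cut the segment from $o$ to $\gamma o$ into at most $R+2D+1$ pieces of length at most $1$, and replace each division point by a nearest orbit point. This writes $\gamma$ as a product of at most $R+2D+1$ elements of the fixed finite set $\{\delta\in\Gamma:\dist(o,\delta o)\leq2D+1\}$.
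\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{covers}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{covers}]
Let $A$ be as in Lemma \ref{count}, and put
$$K=3\cdot49^3A^7,\qquad R=\log n-6\log\log n-\log K.$$
For large $n$ we have $1\leq R<\log n$. Let $\phi$ be given by Proposition \ref{fold} with $m=\lfloor AR\rfloor$. Then $W=\phi(B_R)$ consists of at most $Ae^R$ nontrivial words of length at most $\ell=49m^2$, and
$$3\ell^3|W|\leq KR^6e^R=\frac{R^6}{(\log n)^6}\,n<n.$$
Proposition \ref{switch} therefore gives a transitive action of $F$ on $n$ points in which no element of $W$ has a fixed point.

Let $\Gamma$ act on these points through $\phi$. This action is transitive, so the stabilizer $H$ of a point has index $n$, and $S=H\backslash\H^2$ is a connected cover of $X$ of degree $n$. No element of $B_R$ has a fixed point, and hence no conjugate of such an element lies in $H$. By Lemma \ref{count}(1), every nontrivial element of $H$ has translation length greater than $R$. Thus $\sys(S)>R$, and we may take $C_X=\log K$.
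\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix any $X\in\M_2$, and apply Theorem \ref{covers} with $n=g-1$. The cover $S_g$ has Euler characteristic $-2n=2-2g$, so it has genus $g$. For large $g$,
$$\sys(S_g)>\log(g-1)-6\log\log(g-1)-C_X\geq\log g-6\log\log g-(C_X+1).$$
The right side is at least $\log g-12\log\log g$ once $6\log\log g\geq C_X+1$.
\end{proof}

\begin{remark}
Theorem \ref{covers} also holds for $X\in\M_{g_0}$ with any $g_0\geq3$. Identify $\pi_1(X)$ with the kernel $\Gamma'$ of the homomorphism $\Gamma\to\Z/(g_0-1)\Z$ that sends $d$ to $1$ and $a,b,c$ to $0$; this kernel is an orientable surface group of genus $g_0$. Lemma \ref{count} holds for $\Gamma'$ with the same proof, word length still being measured in $a,b,c,d$. Since $a,b\in\Gamma'$, we have $\phi(\Gamma')=F$, and the rest of the argument is unchanged.
\end{remark}

\end{document}
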